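\documentclass[11pt]{amsart}
\usepackage{amssymb,cite}
\usepackage[T1]{fontenc}
\usepackage[breaklinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\d}{\mathrm d}
\renewcommand{\i}{\mathrm i}
\newcommand{\bo}{{\partial M}}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\e}{\mathsf e}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[A short proof of local rigidity at fixed energy]{A short proof of local rigidity of conformally Euclidean metrics for the Helmholtz equation at fixed energy}
\author{Claude}
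\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~noz-Thon and Stefanov showed that the Helmholtz Dirichlet-to-Neumann map at one energy distinguishes a conformally Euclidean metric on a smooth compact domain in $\R^n$, $n\ge3$, from all smooth metrics close to it in $H^s$, $s>n/2+1$, up to diffeomorphisms fixing the boundary. We give a short direct proof. We fix the gauge by taking the moduli of $n$ complex geometric optics solutions as coordinates. In this gauge, the $H^{-s}$ norm of the perturbation is bounded by the square of its $L^2$ norm, and duality forces the perturbation to vanish. The proof needs no Runge approximation, no recovery of boundary jets, and no compactness argument.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact domain with smooth boundary in $\R^n$, $n\ge3$, the Euclidean metric is $\e$, and $k\ge0$ is fixed. Consider a smooth metric $g$ on $M$ for which $k^2$ is not a Dirichlet eigenvalue of $-\Delta_g$. For each $f\in C^\infty(\bo)$, the problem
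\[
(-\Delta_g-k^2)u=0\quad\text{in }M,\qquad u=f\quad\text{on }\bo
\]
has exactly one solution. Its derivative along the outer $g$-unit normal defines the Dirichlet-to-Neumann (DN) map $\Lambda_g(k)f=\partial_{\nu_g}u|_\bo$. We give a new proof of the following result.

\begin{theorem}\label{thm}
Suppose that $g_0=e^{2c}\e$ with $c\in C^\infty(M)$, that $k^2$ is not a Dirichlet eigenvalue of $-\Delta_{g_0}$ in $M$, and that $s>n/2+1$. Then for some $\eps_0=\eps_0(M,g_0,k,s)>0$ the following is true. If $g$ is a smooth Riemannian metric on $M$ with
\[
\|g-g_0\|_{H^s(M)}<\eps_0\qquad\text{and}\qquad \Lambda_g(k)=\Lambda_{g_0}(k),
\]
then $g=\Phi^*g_0$, where $\Phi$ is a smooth diffeomorphism of $M$ with $\Phi|_\bo=\Id$.
\end{theorem}

Theorem~\ref{thm} is due to Mu\~noz-Thon and Stefanov \cite{MS26b}, who state it for integer $s$ and deduce from it a local rigidity result for the scattering matrix. Their proof builds on their treatment of $k=0$ in \cite{MS26a}. The case $k=0$, $g_0=\e$ was obtained independently by Lin \cite{Lin26}. Global uniqueness at $k=0$ has been announced by OpenAI \cite{OpenAI26}, and large fixed frequencies are studied by Ceki\'c, Krupchyk, Sahoo, and Uhlmann \cite{CKSU26}. We do not rely on any result of these papers.

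Let $B$ be the relative perturbation of the conductivity tensor in a suitable gauge, extended by zero outside $M$. We prove that $\|B\|_{H^{-s}(\R^n)}\le C\|B\|_{L^2}^2$. Then
\[
\|B\|_{L^2}^2\le C\|B\|_{H^{-s}(\R^n)}\|B\|_{H^s(M)}\le C\eps_0\|B\|_{L^2}^2,
\]
so $B=0$. The argument differs from that of \cite{MS26a,MS26b} in three ways.
\begin{enumerate}
\item The moduli of $n$ complex geometric optics solutions serve as global coordinates. This replaces Runge approximation, the embedding in $\R^N$, and the nearest-point projection.
\item A jump of $B$ across $\bo$ is harmless in $H^{-s}(\R^n)$. We therefore do not have to recover the boundary jet of the metric, or to prove that the gauge respects it.
\item We first subtract a potential tensor from $B$, using Korn's inequality. A single Fourier estimate then controls what is left, at low and high frequencies alike. This replaces the estimate for $\diver B$, the compactness argument, and the determination of the kernel of the linearization.
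\end{enumerate}

We keep the central idea of \cite{MS26a,Lin26}. Equality of the DN maps produces compactly supported correctors, and a Carleman estimate controls them for phases of size up to a small multiple of $1/\|B\|_{L^\infty}$. Lemma~\ref{lem:remainder} is a version of this, in divergence form as in \cite{Lin26}. The identities of Lemma~\ref{lem:identities} appear in \cite[Section~2.8]{MS26b}. Lemma~\ref{lem:decomposition} is a quantitative counterpart of \cite[Lemma~3.14]{MS26a}, based on York's decomposition \cite{York73}. Combining a linear estimate, a quadratic remainder, and interpolation is a known scheme, see \cite{SU09}. So is the use of complex geometric optics solutions to produce nondegenerate gradients, see \cite{BU10}.

Apart from standard elliptic theory and Sobolev space estimates, we quote three classical facts: the principal symbol of the DN map, the Sylvester--Uhlmann solutions, and the trace-free Korn inequality. Each is stated where it is used.

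\section{Proof of Theorem~\ref{thm}}

\subsection*{Preliminaries}
Extend $c$ to a function in $C_0^\infty(\R^n)$, and put $a=e^{(n-2)c/2}$ and $\mu=|g_0|^{1/2}=a^{2n/(n-2)}$, where $|g|=\det(g_{ij})$. With $A_g=|g|^{1/2}g^{-1}$, set
\[
L_g=|g|^{1/2}(\Delta_g+k^2)=\diver A_g\nabla+k^2|g|^{1/2},\qquad
L=L_{g_0}=\diver a^2\nabla+k^2\mu .
\]
Since $|g|^{1/2}=(\det A_g)^{1/(n-2)}$, the matrix $A_g$ determines $g$.

Choose $R$ with $M\subset\{|x|<R\}$, and let $\B=\{|x|\le2R\}$ and $\B'=\{|x|\le3R\}$. A \emph{background solution} is a smooth complex solution of $Lu=0$ near $\B'$. For such $u$, we write $u^g$ for the solution of $L_gu^g=0$ in $M$ with $u^g=u$ on $\bo$.

The norm of $H^t(\R^n)$ is $\|\cdot\|_t$, the pairing $\jp{f,v}$ is bilinear, $\jp\xi=(1+|\xi|^2)^{1/2}$, and $\widehat f(\xi)=\jp{f,e^{-\i x\cdot\xi}}$. Tensors are symmetric, and $S(z,z')=S^{ij}z_iz'_j$. Constants do not depend on $g$. We often use that multiplication by a function smooth near $\B$ is bounded in each $H^t$ on distributions supported in $\B$.

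\subsection{Complex geometric optics solutions and a Carleman estimate}
For $p\in C^\infty(\R^n)$, the operator $P=\diver a^2\nabla+p$ satisfies the Liouville identity
\begin{equation}\label{liouville}
P(v/a)=a(\Delta-q)v,\qquad q=a^{-1}\Delta a-a^{-2}p .
\end{equation}
Fix an integer $N>n+s+2$. Sylvester and Uhlmann \cite{SU87} proved the following. Let $q$ be smooth, and let $\zeta\in\C^n$ satisfy $\zeta\cdot\zeta=0$, with $|\zeta|$ large enough. Then $(\Delta-q)v=0$ has a solution $v=e^{x\cdot\zeta}(1+r_\zeta)$ in a given ball, where $r_\zeta=O(|\zeta|^{-1})$ in a given Sobolev norm. By \eqref{liouville} and Sobolev embedding, there is thus $\tau_0\ge1$ such that for $\zeta\cdot\zeta=0$ and $\tau=|\Re\zeta|\ge\tau_0$ we have background solutions
\begin{equation}\label{cgo}
u_\zeta=a^{-1}e^{x\cdot\zeta}(1+r_\zeta),\qquad \|r_\zeta\|_{C^{N+1}(\B')}\le C/\tau .
\end{equation}
In particular,
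\begin{equation}\label{cgobound}
|\nabla u_\zeta|+\tau|u_\zeta|\le C\tau e^{x\cdot\Re\zeta}\quad\text{in }\B'.
\end{equation}

The next lemma is a standard Carleman estimate with a linear weight. We include its short proof.

\begin{lemma}\label{lem:carleman}
Let $P$ be as above, and let $w$ be supported in $\B$.

\textup{(a)} If $t\in\R$ and $w\in H^{t+1}$, then $\|w\|_{t+1}\le C\|Pw\|_{t-1}$, with $C$ depending on $t$ and $P$.

\textup{(b)} Let $w\in H^1$ and $Pw=\diver G+f$, with $G,f\in L^2$ supported in $\B$. If $\rho\in\R^n$ and $\tau=|\rho|$ is large enough, depending on $P$, then
\[
\|e^{-x\cdot\rho}\nabla w\|_0+\tau\|e^{-x\cdot\rho}w\|_0\le C\bigl(\tau\|e^{-x\cdot\rho}G\|_0+\|e^{-x\cdot\rho}f\|_0\bigr).
\]
\end{lemma}

\begin{proof}
Rotate the coordinates so that $\rho=\tau e_1$, with $\tau\ge1$, and put $v=ae^{-x\cdot\rho}w$. The operator $\Delta_\rho=e^{-x\cdot\rho}\Delta e^{x\cdot\rho}$ has symbol $\ell=\tau^2-|\xi|^2+2\i\tau\xi_1$. We have $|\xi||\ell|\ge|\xi_1|(\tau^2+|\xi|^2)$ and $|\ell|\ge|\tau^2-|\xi|^2|$, so
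\[
|\xi_1|\le\frac{2|\ell|}{\tau+|\xi|},\qquad |\xi|\le\tau+\frac{|\ell|}{\tau+|\xi|}.
\]
If $\chi\in C_0^\infty(\B')$ equals $1$ near $\B$, then $v=\chi\int_0^{5R}(\partial_1v)(\cdot-ye_1)\,\d y$. Hence $\|v\|_t\le C\|\partial_1v\|_t$. Writing $T$ for the Fourier multiplier $(\tau+|\xi|)^{-1}$, we obtain
\[
\|\nabla v\|_t+\tau\|v\|_t\le C\tau\|T\Delta_\rho v\|_t .
\]
By \eqref{liouville}, $\Delta_\rho v=qv+a^{-1}e^{-x\cdot\rho}Pw$. The term $qv$ contributes at most $C\|v\|_t$, which is absorbed for large $\tau$. Thus
\[
\|\nabla v\|_t+\tau\|v\|_t\le C\tau\|T(a^{-1}e^{-x\cdot\rho}Pw)\|_t .
\]
Fixing $\tau$ gives (a). For (b), take $t=0$ and use
\[
a^{-1}e^{-x\cdot\rho}\diver G=(\nabla+\rho+\nabla\log a)\cdot(a^{-1}e^{-x\cdot\rho}G).\qedhere
\]
\end{proof}

We increase $\tau_0$ so that (b) holds for $P=L$ whenever $\tau\ge\tau_0$.

\subsection{The gauge}
Let $u_j$, $1\le j\le n$, be the solution \eqref{cgo} with $\zeta=\tau_1(e_j+\i e_{j+1})$, where $e_1,\dots,e_n$ is the standard basis and $e_{n+1}=e_1$. Then
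\[
F^j:=\tau_1^{-1}\log|u_j|=x^j+O(\tau_1^{-1})\quad\text{in }C^1(\B').
\]
Fix $\tau_1\ge\tau_0$ so large that the $u_j$ have no zeros and $|DF-\Id|\le1/2$ in $\B'$. Since $\B'$ is convex, $F$ is a diffeomorphism of $\B'$ onto its image. In particular, the gradients $\nabla|u_j|^2$ form a basis at every point of $\B'$.

\begin{lemma}\label{lem:gauge}
Let $g$ be smooth, with $\eps=\|g-g_0\|_{H^s(M)}$ small enough. Then $k^2$ is not a Dirichlet eigenvalue of $-\Delta_g$, and there is a smooth diffeomorphism $\Phi$ of $M$, with $\Phi|_\bo=\Id$, such that $\tilde g=\Phi_*g$ satisfies $\|\tilde g-g_0\|_{H^s(M)}\le C\eps$ and
\begin{equation}\label{gauge}
|u_j^{\tilde g}|=|u_j|\quad\text{in }M,\qquad j=1,\dots,n .
\end{equation}
\end{lemma}

\begin{proof}
In this proof, all spaces are over $M$. The operator $L\colon H^{s+1}\cap H_0^1\to H^{s-1}$ is an isomorphism. Since $H^s$ is an algebra, $L_g-L\colon H^{s+1}\to H^{s-1}$ has norm $O(\eps)$. So $L_g$ is an isomorphism too, and $L_g(u_j^g-u_j)=(L-L_g)u_j$ gives $\|u_j^g-u_j\|_{H^{s+1}}\le C\eps$. Define
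\[
\Phi=F^{-1}\bigl(\tau_1^{-1}\log|u_1^g|,\dots,\tau_1^{-1}\log|u_n^g|\bigr),
\]
so that $|u_j^g|=|u_j|\circ\Phi$. This is a fixed smooth function of $(u_1^g,\dots,u_n^g)$, and the same function of $(u_1,\dots,u_n)$ is $\Id$. Hence $\Phi$ is smooth, $\Phi|_\bo=\Id$, and $\|\Phi-\Id\|_{H^{s+1}}\le C\eps$.

Extend $\Phi$ by the identity outside $M$. Then $\Phi-\Id$ has Lipschitz constant $O(\eps)$ on $\R^n$, so $\Phi$ is a bijection of $\R^n$, and therefore of $M$. As $D\Phi$ is invertible, $\Phi$ is a diffeomorphism of $M$. Now $u_j^{\tilde g}=u_j^g\circ\Phi^{-1}$, which proves \eqref{gauge}.

Finally, with $J=(D\Phi)^{-1}$, we have $\tilde g-g_0=\bigl(J^\top(g-\Phi^*g_0)J\bigr)\circ\Phi^{-1}$, where $\|J\|_{H^s}\le C$ and $\|g-\Phi^*g_0\|_{H^s}\le C\eps$. It remains to see that composition with $\Phi^{-1}$ is uniformly bounded on $H^t$ for $0\le t\le s$. For $t\le1$, this follows by a change of variables and interpolation. The formula $\nabla(f\circ\Phi^{-1})=(J^\top\nabla f)\circ\Phi^{-1}$ gives the step from $t$ to $t+1$.
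\end{proof}

\subsection{The linearized problem}
When $A_g=a^2(\Id+B)$, the part of $L_g-L$ that is linear in $B$ is
\[
\dot L_Bu=\diver(a^2B\nabla u)+\frac{k^2\mu}{n-2}(\tr B)u .
\]
We use this definition for every $B\in L^2$ supported in $\B$. The \emph{potential tensors} are those of the form
\[
\G X=DX+DX^\top-a^{-2}\diver(a^2X)\,\Id .
\]

\begin{lemma}\label{lem:identities}
Let $X\in H^1(\R^n;\R^n)$ and $\sigma\in L^2(\R^n)$ be supported in $\B$, and let $u,v$ be background solutions. Then
\begin{gather}
\dot L_{\G X}u=L(X\cdot\nabla u),\qquad\text{and hence}\quad \jp{\dot L_{\G X}u,v}=0,\label{potential}\\
\jp{\dot L_{\sigma\Id}u,v}=-\tfrac12\jp{\mathcal L\sigma,uv},\qquad\text{where}\quad \mathcal L=\diver a^2\nabla-\frac{4k^2\mu}{n-2}.\label{conformal}
\end{gather}
\end{lemma}

\begin{proof}
Put $W=a^2\nabla u$, so that $\diver W=-k^2\mu u$. The vector field
\[
a^2\nabla(X\cdot\nabla u)-a^2(\G X)\nabla u-X\diver W
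\]
has components $\partial_l(X^lW^i-X^iW^l)$, so it is divergence free. Therefore
\[
L(X\cdot\nabla u)=\diver\bigl(a^2(\G X)\nabla u\bigr)-k^2u\diver(\mu X).
\]
Since $\mu\tr\G X=-(n-2)\diver(\mu X)$, this is \eqref{potential}. For \eqref{conformal}, substitute
\[
a^2\nabla u\cdot\nabla v=\tfrac12\diver\bigl(a^2\nabla(uv)\bigr)+k^2\mu uv
\]
in $\jp{\dot L_{\sigma\Id}u,v}=\int\sigma\bigl(-a^2\nabla u\cdot\nabla v+\frac n{n-2}k^2\mu uv\bigr)\,\d x$.
\end{proof}

For $\xi\ne0$, put $\omega=\xi/|\xi|$ and $Q=\Id-\omega\otimes\omega$. The trace-free part of the restriction of a symmetric matrix $S$ to $\xi^\perp$ is
\[
\Pi(\xi)S=QSQ-\beta Q,\qquad \beta=\frac{\tr(QSQ)}{n-1}.
\]
We denote the corresponding Fourier multiplier by $\Pi$. It annihilates potential tensors and scalar functions times $\Id$.

Let $\mathcal CY$ be the trace-free part of $DY+DY^\top$. The trace-free Korn inequality \cite{Reshetnyak70,Dain06} says the following. If $\Omega\subset\R^n$, $n\ge3$, is a bounded connected Lipschitz domain, then for each $Y\in H^1(\Omega;\R^n)$ there is a polynomial vector field $Y_0$ with
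\begin{equation}\label{korn}
\mathcal CY_0=0,\qquad \|Y-Y_0\|_{H^1(\Omega)}\le C_\Omega\|\mathcal CY\|_{L^2(\Omega)} .
\end{equation}

\begin{lemma}\label{lem:decomposition}
Every real tensor $B\in L^2(\R^n)$ supported in $M$ can be written as
\[
B=\G X+\sigma\Id+E,\qquad \|E\|_{-s}\le C\|\Pi E\|_{-s},
\]
where $X\in H^1$ and $\sigma,E\in L^2$ are real and supported in $\B$.
\end{lemma}

\begin{proof}
We have $S-\Pi(\xi)S=\omega\otimes y+y\otimes\omega+\beta\Id$ with $y=S\omega-\frac12(S(\omega,\omega)+\beta)\omega$. Apply this to $S=\widehat B(\xi)$, and define a real vector field $Y$ by $\widehat Y=y/(\i|\xi|)$. Since $\widehat B\in L^2\cap L^\infty$ and $n\ge3$, we have $Y\in H^1(\R^n)$. The trace-free part of $B$ equals $\mathcal CY+\Pi B$.

It remains to cut off $Y$. On the shell $\Omega=\{R<|x|<2R\}$, we have $\mathcal CY=-\Pi B$. Moreover, $|\xi|^4\Pi(\xi)$ is a polynomial, so $\Delta^2\Pi B=0$ outside $M$, and in particular near $\overline\Omega$. By \eqref{korn} and interior elliptic estimates,
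\[
\|Y-Y_0\|_{L^2(\Omega)}\le C\|\Pi B\|_{L^2(\Omega)}\le C\|\Pi B\|_{-s}.
\]
Take a real $\chi\in C_0^\infty(\{|x|<2R\})$ equal to $1$ for $|x|\le R$. Put $X=\chi(Y-Y_0)$, and let $E$ be the trace-free part of $B-\G X$. Since $\chi B=B$,
\[
E=\chi\,\Pi B-[\mathcal C,\chi](Y-Y_0).
\]
The commutator has order zero and vanishes outside $\Omega$. Hence $\|E\|_{-s}\le C\|\Pi B\|_{-s}$, and $\Pi B=\Pi E$.
\end{proof}

\subsection{Estimates on the Fourier transform}
Let $K\ge\tau_0$ be a parameter. For $\xi\ne0$, let $\Theta_\xi$ be the set of vectors $\theta=\theta_1+\i\theta_2$ with $\theta_1,\theta_2$ orthonormal in $\xi^\perp$. Given $\theta\in\Theta_\xi$, put
\[
\tau=K\jp\xi,\qquad \zeta,\eta=-\frac{\i\xi}2\pm\Bigl(\tau\theta_1+\i\sqrt{\tau^2-|\xi|^2/4}\;\theta_2\Bigr).
\]
Then $\zeta\cdot\zeta=\eta\cdot\eta=0$, $\zeta+\eta=-\i\xi$, and $\Re\zeta=-\Re\eta=\tau\theta_1$. The linearized measurements are
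\[
\I_B(\xi,\theta)=\tau^{-2}\jp{\dot L_Bu_\zeta,u_\eta}.
\]

We control the amplitudes by the majorant $f^*=|\widehat f|*\jp{\cdot}^{-N}$ of a distribution $f$ supported in $\B$. A function $\phi\in C^N(\B')$, cut off outside a neighborhood of $\B$, has Fourier transform $O(\jp\xi^{-N})$. Hence
\begin{equation}\label{majorant}
|\jp{f,e^{-\i x\cdot\xi}\phi}|\le C\|\phi\|_{C^N(\B')}f^*(\xi).
\end{equation}
By the inequalities of Peetre and Young,
\begin{equation}\label{young}
\|\jp\xi^tf^*\|_{L^2}\le C\|f\|_t,\qquad |t|\le s+2 .
\end{equation}

Since $|\zeta-\tau\theta|+|\eta+\tau\theta|\le C\tau/K$, it follows from \eqref{cgo} that
\begin{equation}\label{amplitudes}
\begin{gathered}
a\nabla u_\zeta=\tau e^{x\cdot\zeta}\bigl(\theta+O(K^{-1})\bigr),\qquad
a\nabla u_\eta=-\tau e^{x\cdot\eta}\bigl(\theta+O(K^{-1})\bigr),\\
a^2u_\zeta u_\eta=e^{-\i x\cdot\xi}\bigl(1+O(K^{-1})\bigr).
\end{gathered}
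\end{equation}
The errors are measured in $C^N(\B')$, uniformly in $\xi,\theta,K$. So for any tensor $E\in L^2$ supported in $\B$, \eqref{majorant} gives
\begin{equation}\label{symbol}
\bigl|\I_E(\xi,\theta)-\widehat E(\xi)(\theta,\theta)\bigr|\le CK^{-1}E^*(\xi),\qquad |\I_E(\xi,\theta)|\le CE^*(\xi),
\end{equation}
with $C$ independent of $K$.

\begin{proposition}\label{prop:linear}
One can fix $K$ so that the following holds. Let $B\in L^2(\R^n)$ be a real tensor supported in $M$, and let $d$ be a measurable function with $|\I_B(\xi,\theta)|\le d(\xi)$ for all $\xi\ne0$ and $\theta\in\Theta_\xi$. Then there is a real $X\in H^1$, supported in $\B$, such that
\[
\|B-\G X\|_{-s}\le C\|\jp\xi^{-s}d\|_{L^2}.
\]
\end{proposition}

\begin{proof}
Decompose $B$ as in Lemma~\ref{lem:decomposition}, and put $V=-\frac12a^{-2}\mathcal L\sigma\in H^{-2}$. By Lemma~\ref{lem:identities},
\[
\I_B=\I_E+\tau^{-2}\jp{V,a^2u_\zeta u_\eta}.
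\]
Thus \eqref{majorant}, \eqref{amplitudes}, and \eqref{symbol} yield
\[
\bigl|\widehat E(\xi)(\theta,\theta)+\tau^{-2}\widehat V(\xi)\bigr|\le d(\xi)+CK^{-1}\bigl(E^*(\xi)+\tau^{-2}V^*(\xi)\bigr).
\]
Replacing $\theta$ by $\i\theta\in\Theta_\xi$ changes the sign of the first term on the left and nothing else. So each of the two terms on the left satisfies this bound separately.

For a symmetric matrix $S$, the values of $S(\theta,\theta)$ at $\theta=\theta_1\pm\i\theta_2$ determine $S(\theta_1,\theta_1)-S(\theta_2,\theta_2)$ and $S(\theta_1,\theta_2)$. Hence $|\Pi(\xi)S|\le C\sup_{\theta\in\Theta_\xi}|S(\theta,\theta)|$. We multiply our bounds by $\jp\xi^{-s}$, take $L^2$ norms, and use \eqref{young} and $\|E\|_{-s}\le C\|\Pi E\|_{-s}$. The result is
\[
\|E\|_{-s}+K^{-2}\|V\|_{-s-2}\le C\|\jp\xi^{-s}d\|_{L^2}+CK^{-1}\bigl(\|E\|_{-s}+K^{-2}\|V\|_{-s-2}\bigr),
\]
with $C$ independent of $K$. Fix $K\ge2C$ and absorb the last term. Finally, $B-\G X=E+\sigma\Id$, and Lemma~\ref{lem:carleman}(a) with $P=\mathcal L$ gives $\|\sigma\|_{-s}\le C\|V\|_{-s-2}$.
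\end{proof}

\subsection{The quadratic remainder}
For a smooth metric $g$ on $M$, put
\[
B=a^{-2}A_g-\Id\ \text{ in }M,\qquad B=0\ \text{ outside }M,\qquad b_2=\|B\|_{L^2},\quad b_\infty=\|B\|_{L^\infty}.
\]
The next lemma is the only place where the DN maps enter.

\begin{lemma}\label{lem:remainder}
There are constants $c_0,C>0$ with the following property. Suppose that $\Lambda_g(k)=\Lambda_{g_0}(k)$. Let $\zeta\cdot\zeta=0$ and $\rho=\Re\zeta$, and assume that $\tau=|\rho|\ge\tau_0$ and $\tau b_\infty\le c_0$. Then $w=u_\zeta^g-u_\zeta$, extended by zero outside $M$, satisfies
\begin{equation}\label{linearization}
Lw=-\dot L_Bu_\zeta+\diver G+f\quad\text{in }\R^n,
\end{equation}
where $G,f$ are supported in $M$, and
\[
\|e^{-x\cdot\rho}w\|_{L^2}\le C\tau b_2,\qquad
\tau\|e^{-x\cdot\rho}G\|_{L^1}+\|e^{-x\cdot\rho}f\|_{L^1}\le C\tau^3b_2^2 .
\]
\end{lemma}

\begin{proof}
The map $\Lambda_g(k)$ is a pseudodifferential operator with principal symbol $|\xi'|_{g|_{T\bo}}$, see \cite{LU89} and \cite[Section~8]{DKSU09}. So $g$ and $g_0$ induce the same measure on $\bo$. Write $u=u_\zeta$. For every $\phi\in C_0^\infty(\R^n)$, Green's formula and the equality of the DN maps give
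\[
\int_M\bigl(A_g\nabla u^g\cdot\nabla\phi-k^2|g|^{1/2}u^g\phi\bigr)\,\d x=\int_M\bigl(a^2\nabla u\cdot\nabla\phi-k^2\mu u\phi\bigr)\,\d x .
\]
Put $m=\mu\bigl(\det(\Id+B)^{1/(n-2)}-1\bigr)$, which equals $|g|^{1/2}-\mu$ in $M$ and vanishes outside $M$. Since $w\in H^1(\R^n)$, the identity above says that
\begin{equation}\label{weq}
Lw=-\diver\bigl(a^2B\nabla(u+w)\bigr)-k^2m(u+w)\quad\text{in }\R^n .
\end{equation}
As $b_\infty\le c_0$ is small, we have $|m|\le C|B|$, and $m'=m-\mu\tr B/(n-2)$ satisfies $|m'|\le C|B|^2$.

Let $\mathcal W=\|e^{-x\cdot\rho}\nabla w\|_0+\tau\|e^{-x\cdot\rho}w\|_0$. Lemma~\ref{lem:carleman}(b), \eqref{weq}, and \eqref{cgobound} give
\[
\mathcal W\le C\tau^2b_2+C\tau b_\infty\mathcal W .
\]
Hence $\mathcal W\le C\tau^2b_2$ if $c_0$ is small. Now \eqref{weq} is \eqref{linearization} with
\[
G=-a^2B\nabla w,\qquad f=-k^2(mw+m'u),
\]
and the $L^1$ bounds follow from the Cauchy--Schwarz inequality.
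\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
A diffeomorphism fixing $\bo$ does not change the DN map. By Lemma~\ref{lem:gauge}, we may therefore replace $g$ by $\tilde g$, and assume \eqref{gauge} together with $\|B\|_{H^s(M)}\le C\eps_0\le1$. We must show that $B=0$. Since $s-1>n/2$, Sobolev embedding and interpolation in $M$ give
\begin{equation}\label{interpolation}
b_\infty\le C\|B\|_{H^{s-1}(M)}\le Cb_2^{1/s}.
\end{equation}

We first estimate $B$ modulo a potential tensor. Let $K$ be as in Proposition~\ref{prop:linear}. If $K\jp\xi b_\infty\le c_0$, we pair \eqref{linearization} with $u_\eta$. Since $\jp{Lw,u_\eta}=0$ and $\Re\eta=-\rho$, the bound \eqref{cgobound} and Lemma~\ref{lem:remainder} give $|\I_B|\le C\jp\xi b_2^2$. For the other $\xi$, we have $\jp\xi^{-s}\le Cb_\infty^s\le Cb_2$ by \eqref{interpolation}, and $|\I_B|\le CB^*$ by \eqref{symbol}. In both cases,
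\[
\jp\xi^{-s}|\I_B(\xi,\theta)|\le C\jp\xi^{1-s}b_2^2+Cb_2B^*(\xi).
\]
The right-hand side has $L^2$ norm at most $Cb_2^2$, by $s-1>n/2$ and \eqref{young}. Proposition~\ref{prop:linear} provides a real $X\in H^1$, supported in $\B$, with
\begin{equation}\label{modgauge}
\|B-\G X\|_{-s}\le Cb_2^2 .
\end{equation}

Next we use the gauge to estimate $X$. For small $\eps_0$, we have $\tau_1b_\infty\le c_0$, so Lemma~\ref{lem:remainder} applies to the fixed solutions $u_j$. Call the resulting functions $w_j,G_j,f_j$. By \eqref{potential} and \eqref{linearization},
\[
L(w_j+X\cdot\nabla u_j)=-\dot L_{B-\G X}u_j+\diver G_j+f_j .
\]
The right-hand side is $O(b_2^2)$ in $H^{-s-1}$, by \eqref{modgauge} and the embedding $L^1\subset H^{-s}$. Lemma~\ref{lem:carleman}(a) then gives $\|w_j+X\cdot\nabla u_j\|_{1-s}\le Cb_2^2$. Condition \eqref{gauge} reads $2\Re(\overline{u_j}w_j)=-|w_j|^2$. Since $X$ is real, it follows that
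\[
X\cdot\nabla|u_j|^2=2\Re\bigl(\overline{u_j}\,(w_j+X\cdot\nabla u_j)\bigr)+|w_j|^2 .
\]
The last term is $O(b_2^2)$ in $L^1\subset H^{1-s}$. As the gradients $\nabla|u_j|^2$ form a smooth frame on $\B'$, we conclude that $\|X\|_{1-s}\le Cb_2^2$. Together with \eqref{modgauge}, this yields
\[
\|B\|_{-s}\le Cb_2^2 .
\]

Finally, let $B'\in H^s(\R^n)$ be an extension of $B|_M$ with $\|B'\|_s\le C\eps_0$. Since $B$ vanishes outside $M$,
\[
b_2^2=\int_{\R^n}\tr(BB')\,\d x\le C\|B\|_{-s}\|B'\|_s\le C\eps_0\,b_2^2 .
\]
For $C\eps_0<1$, this forces $B=0$. Hence $\tilde g=g_0$, and the original metric is $\Phi^*g_0$.
\end{proof}

\end{document}
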